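\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathcal W}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Van}{{\rm Van}}
\newcommand{\V}{{\rm V}}
\newcommand{\Vv}{{\rm V_v}}
\newcommand{\Gv}{\Gamma_{\rm v}}
\newcommand{\C}{{\bf C}}
\newcommand{\N}{{\bf N}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Fit}{{\bf F}}
\newcommand{\step}[2]{\smallskip\noindent(#1) {\sl #2}\par}

\begin{document}

\title{Missing Edges in the Prime Graph on Vanishing Class Sizes}
\author{Claude}
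\date{Autonomous unpublished manuscript}

\begin{abstract}
An element of a finite group $G$ is \emph{vanishing} if it is a zero of some irreducible character of $G$. Let $p$ and $q$ be nonadjacent vertices of the prime graph on the class sizes of the vanishing elements. Bianchi, Brough, Camina and Pacifici proved that $G$ is $p$-solvable if it has a nonabelian minimal normal subgroup. We remove this hypothesis: $G$ is $p$-solvable unless $p=3$ and its only nonabelian composition factor is $\PSL_2(s)$, with $s$ in an explicit set of primes $\{5,7,13,193,\dots\}$. Every such $s$ occurs. We also show that, when $G$ does have a nonabelian minimal normal subgroup, the graph equals the prime graph on all class sizes.
\end{abstract}

\maketitle

\section{Introduction}

The primes dividing the conjugacy class sizes of a finite group $G$ carry a good deal of information about its structure. They are organized by the prime graph $\Gamma(G)$. Its vertex set $\V(G)$ consists of the primes that divide some class size, and two vertices $p,q$ are adjacent when $pq$ divides some class size. C.~Casolo and S.~Dolfi proved that if $p$ and $q$ are nonadjacent vertices, then $G$ is $\{p,q\}$-solvable, with abelian Sylow $p$- and $q$-subgroups \cite[Theorem B]{CD}.

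One may ask how much of this is visible from the \emph{vanishing} classes alone, that is, the classes on which some irreducible character takes the value zero. Their sizes define a subgraph $\Gv(G)$ of $\Gamma(G)$, with vertex set $\Vv(G)$. S.~Dolfi, E.~Pacifici and L.~Sanus showed that $G$ is $p$-nilpotent when $p\notin\Vv(G)$ \cite{DPS}. M.~Bianchi, J.~Brough, R.~Camina and E.~Pacifici \cite{BBCP} then asked whether two nonadjacent vertices $p,q$ of $\Gv(G)$ force $G$ to be $\{p,q\}$-solvable. Their main theorem says that they do if $G$ has a nonabelian minimal normal subgroup, and in that situation it is enough to assume $p,q\in\V(G)$. They observe that this stronger form fails for general groups, referring to a nonsolvable group with $\Vv(G)\ne\V(G)$ from \cite[Example 4.1]{DPS}.

Our main result settles the question for all finite groups. The answer is yes at every prime other than $3$, and no at the prime $3$. Let
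\[
\Sigma=\{5,7\}\cup\{s=3\cdot2^a+1 : s \text{ and } (s+1)/2 \text{ are prime}\}=\{5,7,13,193,\dots\}.
\]

\begin{thmA}
Let $G$ be a finite group, and let $p,q$ be distinct primes with $q\in\V(G)$. Assume that $pq$ divides no vanishing class size of $G$, and that $G$ is not $p$-solvable. Then $G$ is $q$-nilpotent with abelian Sylow $q$-subgroups, $G/\Fit(G)$ has a normal subgroup isomorphic to $\SL_2(s)$ with solvable quotient, and one of the following holds.
\begin{enumerate}[\upshape(a)]
\item $p\in\{2,5\}$, $s=5$ and $q\notin\Vv(G)$.
\item $p=3$ and $s\in\Sigma$.
\end{enumerate}
Conversely, such a group exists for every pair $(p,s)$ in {\rm(a)} or {\rm(b)} and every prime $q$ not dividing $|\SL_2(s)|$. In case {\rm(b)} it can be chosen so that both $3$ and $q$ are vertices of $\Gv(G)$.
\end{thmA}

For instance, let $\SL_2(5)$ act on $\F_{29}^4$ as the symmetric cube of a two-dimensional representation, and let $C_7$ act by scalars. The vanishing class sizes of $\F_{29}^4\rtimes(\SL_2(5)\times C_7)$ are
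\[
29^4,\quad 12\cdot29^4,\quad 20\cdot29^4,\quad 30\cdot29^4,\quad 20\cdot29^2,\quad 280\cdot29^2,
\]
so $3$ and $7$ are nonadjacent vertices, although the group is not $3$-solvable. Primes of a shape similar to those in $\Sigma$ appear in the classification of $p'$-semiregular linear groups by P.~Fleischmann, W.~Lempken and P.~H.~Tiep \cite{FLT}; we do not use that classification. We do not know whether $\Sigma$ is finite.

Our second result keeps the hypothesis of \cite{BBCP} and gives the strongest possible conclusion. It answers a question recorded as open in V.~Sotomayor's survey \cite[Section 4]{So}.

\begin{thmB}
If a finite group $G$ has a nonabelian minimal normal subgroup, then $\Gv(G)=\Gamma(G)$.
\end{thmB}

For these groups, then, every theorem on $\Gamma(G)$ holds for $\Gv(G)$. For example, nonadjacent vertices correspond to abelian Sylow subgroups \cite{CD}, and the complement of the graph is bipartite \cite{DPSSo}. The proof rests on Lemma~\ref{coset}, which finds a vanishing element in every coset of a nonabelian minimal normal subgroup.

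Theorem A also gives the following form of the solvability criterion in \cite{BBCP}, valid for all finite groups. A vertex is \emph{complete} if it is joined to every other vertex.

\begin{corC}
Let $G$ be a finite group, and let $p$ be a prime that is not a complete vertex of $\Gv(G)$. Then $G$ is $p$-solvable, unless $p=3$ and $G$ is as in Theorem {\rm A(b)}. In particular, $G$ is solvable if $2$ is not a complete vertex.
\end{corC}

Both theorems use the results of \cite{BBCP} and the classification of finite simple groups. From now on all groups are finite.

\section{Preliminaries}

We write $\Van(G)$ for the set of vanishing elements of $G$, $X^\#$ for the set of nontrivial elements of a group or module $X$, and $X_u$ for the stabilizer of $u$ in $X$. A \emph{fixed vector} is always nonzero, and a group acts \emph{Frobeniusly} if none of its nontrivial elements has a fixed vector.

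Recall that $p\nmid|g^G|$ exactly when $g$ centralizes a Sylow $p$-subgroup, and that $p\notin\V(G)$ exactly when $G$ has a central Sylow $p$-subgroup. Preimages of vanishing elements of $G/N$ are vanishing in $G$, so $\Gv(G/N)$ is a subgraph of $\Gv(G)$.

\begin{theorem}[{\cite[Proposition, Theorems A and B, Lemma 3.2]{BBCP}}]\label{bbcp}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item Suppose $G$ has a nonabelian minimal normal subgroup. Then $\Vv(G)=\V(G)$, and $G$ is $\{p,q\}$-solvable whenever $p,q$ are nonadjacent vertices of $\Gv(G)$.
\item If $\Fit(G)=1$, then $\Gv(G)$ is the complete graph on the prime divisors of $|G|$.
\item If $G$ has a unique minimal normal subgroup $M$, and $M$ is nonabelian, then every prime divisor of $|G|$ divides $|m^G|$ for some $m\in M\cap\Van(G)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}[\upshape(a)]
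\item \cite{DPS} If $p\notin\Vv(G)$, then $G$ is $p$-nilpotent.
\item \cite{DPSSp} If no $p$-element of $G$ is vanishing, then $G$ has a normal Sylow $p$-subgroup.
\item \cite{DNPST} A nonvanishing element of order prime to $6$ lies in $\Fit(G)$.
\end{enumerate}
\end{theorem}

\begin{lemma}[{\cite[Lemma 8]{CD}}]\label{partition}
If $p$ divides the order of a permutation group $K$ on $\Omega$, then there are disjoint nonempty $\Gamma_1,\Gamma_2\subseteq\Omega$ such that no Sylow $p$-subgroup of $K$ stabilizes both.
\end{lemma}

\begin{theorem}[\cite{Ca}]\label{casolo}
Let $K$ act faithfully on a finite vector space $U$, and let $p$ be a prime dividing $|K|$ but not $|U|$. If the stabilizer of every nonzero vector contains a Sylow $p$-subgroup of $K$ as a central subgroup, then $K$ is isomorphic to a subgroup of the semilinear group $\Gamma{\rm L}_1(|U|)$. In particular, $K$ is metacyclic.
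\end{theorem}

Call an element $g$ of a nonabelian simple group $S$ \emph{good} if, for some $\theta\in\Irr(S)$, all the $\Aut(S)$-conjugates of $\theta$ vanish at $g$. The next lemma is immediate from Clifford theory and the existence of regular orbits for abelian groups.

\begin{lemma}\label{vanish}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item If $N\trianglelefteq G$, $\theta\in\Irr(N)$ and $g$ fixes no $G$-conjugate of $\theta$, then $g\in\Van(G)$. In particular, if $N$ is abelian, $X\trianglelefteq G$, and $X/\C_X(N)$ is abelian and acts coprimely or completely reducibly on $N$, then $X\setminus\C_X(N)\subseteq\Van(G)$.
\item If $L/N=S_1\times\dots\times S_k$ is a nonabelian chief factor of $G$, then every element of $L$ whose image has a good coordinate is vanishing in $G$.
\end{enumerate}
\end{lemma}

An element of order divisible by a prime $\ell$ is good if $S$ has an irreducible character of $\ell$-defect zero. By \cite[Corollary 2]{GO}, such a character exists unless $\ell\le3$ and $S$ is one of the following:
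\begin{itemize}
\item $\Alt(n)$, with $n=7$ or $n\ge9$;
\item for $\ell=2$, one of ${\rm M}_{12}$, ${\rm M}_{22}$, ${\rm M}_{24}$, ${\rm J}_2$, ${\rm HS}$, ${\rm Suz}$, ${\rm Ru}$, ${\rm Co}_1$, ${\rm Co}_3$, ${\rm B}$;
\item for $\ell=3$, one of ${\rm Suz}$, ${\rm Co}_3$.
\end{itemize}
Moreover, an element $g\in\Alt(n)$ with a cycle of length $4$ is good. Indeed, $n$ has a $4$-core partition $\lambda$ \cite[Theorem 1]{GO}, and $\chi^\lambda(g)=0$ by the Murnaghan--Nakayama rule. If $\chi^\lambda$ splits on $\Alt(n)$, its two constituents differ only on elements where $\chi^\lambda=\pm1$, so both vanish at $g$.

We end this section with two lemmas on orbits.

\begin{lemma}\label{dual}
Let $K$ act on an abelian $p'$-group $A$. Then all $K$-orbits on $A$ have $p'$-size if and only if all $K$-orbits on $\Irr(A)$ do.
\end{lemma}

\begin{proof}
Over an algebraically closed field of characteristic $p$, the Fourier transform is an isomorphism between the two permutation modules. For any permutation module, the number of orbits is the dimension of the invariants, and the number of orbits of $p'$-size is the rank of the natural map from invariants to coinvariants.
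\end{proof}

\begin{lemma}\label{regular}
Let $X$ be an $\ell$-group with $\Phi(X)\le\Z(X)$, of exponent dividing $\ell$ if $\ell$ is odd and dividing $4$ if $\ell=2$. Let $X$ act on a nonzero finite vector space $U$ over a field $\F$, with $\Z(X)$ acting Frobeniusly. If $\ell=2$, assume $|\F|\ge7$. Then $X$ has a regular orbit on $U$.
\end{lemma}

\begin{proof}
We may assume $U$ irreducible and $X$ nonabelian. Then $\Z(X)$ is cyclic of index $\ell^{2n}$, and the faithful irreducible characters of $X$ have degree $\ell^n$ and vanish outside $\Z(X)$. Hence $|U|\ge c^{\ell^n}$, where $c=7$ if $\ell=2$ and $c=\ell+1$ otherwise. Also, a noncentral subgroup of order $\ell$ has a fixed space of order $|U|^{1/\ell}$. There are at most $2(4^n-1)$ such subgroups if $\ell=2$, and fewer than $(\ell+1)^{2n}$ otherwise. In both cases this is at most $|U|^{1-1/\ell}$, so the fixed spaces do not cover $U$.
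\end{proof}

\section{Theorem B}

We first locate vanishing elements in cosets. Standard facts on the automorphisms of groups of Lie type are taken from \cite{GLS}.

\begin{lemma}\label{coset}
If $M$ is a nonabelian minimal normal subgroup of $G$, then every coset $gM$ contains a vanishing element of $G$.
\end{lemma}

\begin{proof}
We may assume $\C_G(M)=1$, so that $M=S^k$ and $G\le\Aut(S)\wr\Sym(k)$. Choose a cycle of $g$ on the simple factors, and let $\alpha\in\Aut(S)$ be the corresponding cycle product. By varying $g$ in $gM$, we can replace $\alpha$ by any element of $\alpha S$.

Suppose that $\alpha\notin S$ and $\Out(S)$ is abelian. By \cite[Theorem C]{FS}, $\alpha$ moves some class of $S$, hence some $\theta\in\Irr(S)$, and hence every $\Aut(S)$-conjugate of $\theta$. Then $g$ fixes no $G$-conjugate of $\theta\times\dots\times\theta$, and Lemma~\ref{vanish} applies.

In the remaining cases we find a character $\psi$ of $\Aut(S)$ which is irreducible on $S$ and has a zero in $\alpha S$. This suffices: the $k$th tensor power of $\psi$ gives a character of the wreath product which is irreducible on $M$, and whose value at an element is the product of the values of $\psi$ at its cycle products.

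If $\alpha\in S$, let $\psi$ extend a nonlinear irreducible character of $S$ (see \cite[Theorems 2--4]{BCLP}), and apply Burnside's theorem on zeros.

If $\Out(S)$ is nonabelian, then $S$ has type $A_n$ or ${}^2A_n$ with $n\ge2$, or type $D_n$, ${}^2D_n$, $E_6$ or ${}^2E_6$. Let $\psi$ be the character of $\Aut(S)$ on the top reduced homology of the building; it extends the Steinberg character. Choose $\alpha$ in its coset so that it normalizes a Borel subgroup $B=UT$ and the opposite Borel subgroup containing the torus $T$. For these types, $\Z(U)$ is a long root subgroup and $T$ is transitive on $\Z(U)^\#$. Multiplying $\alpha$ by an element of $T$, we can thus assume $\C_U(\alpha)\neq1$.

Now $U$ acts regularly on the set $\Omega$ of Borel subgroups opposite to $B$. So $\alpha$ has more than one fixed point on $\Omega$, while the average number of fixed points over $\alpha U$ is $1$. Hence some $\beta\in\alpha U$ has no fixed point. By the Solomon--Tits theorem, the homology has a basis indexed by $\Omega$, which $\beta$ permutes up to sign. Therefore $\psi(\beta)=0$.
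\end{proof}

\begin{thmB}
If $G$ has a nonabelian minimal normal subgroup, then $\Gv(G)=\Gamma(G)$.
\end{thmB}

\begin{proof}
The vertex sets agree by Theorem~\ref{bbcp}(a). Suppose that $p\ne q$, that $pq$ divides $|g^G|$, and that $pq$ divides no vanishing class size. Let $M=S_1\times\dots\times S_k$ be a nonabelian minimal normal subgroup, and set $C=\C_G(M)$. By Theorem~\ref{bbcp}(a), $M$ is a $\{p,q\}'$-group.

\step{i}{We may assume that $p$ divides $|G/C|$ and $q$ does not.}
By Theorem~\ref{bbcp}(b), the two primes do not both divide $|G/C|$. If neither does, then the $\{p,q\}$-part of $|y^G|$ is that of $|C:\C_C(y)|$, which depends only on $yM$. So $pq$ divides the class size of every element of $gM$, against Lemma~\ref{coset}.

\step{ii}{$G$ has a normal abelian Sylow $q$-subgroup $Q$.}
By Theorem~\ref{bbcp}(c), some $m\in M$ has an image in $G/C$ which is vanishing and has class size divisible by $p$. For $c\in C$, the element $mc$ is vanishing and $\C_G(mc)=\C_G(m)\cap\C_G(c)$. Hence $q\nmid|c^G|$ for all $c\in C$, and $C$ has a central Sylow $q$-subgroup.

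Set $K=\C_G(Q)$, so that $M\le K$. The elements with class size divisible by $q$ are those outside $K$. Thus $g\notin K$, and every vanishing element outside $K$ centralizes a Sylow $p$-subgroup.

\step{iii}{There is a $p'$-element $x$ such that every element of $xM$ centralizes exactly one Sylow $p$-subgroup of $G$.}
By Lemma~\ref{coset}, all classes of $G/K$ have $p'$-size, so $G/K$ has a central Sylow $p$-subgroup. If $G/K$ were abelian, $g$ would be vanishing by Lemma~\ref{vanish}(a). So $G/K$ has a minimal normal subgroup of $p'$-order. Whether or not it is abelian, Lemma~\ref{vanish} provides a $p'$-element $x\notin K$ with $xK\subseteq\Van(G)$.

Let $P$ be a Sylow $p$-subgroup of $G$. As $KP\trianglelefteq G$, there are $|K:\N_K(P)|$ Sylow $p$-subgroups, and each of them centralizes at most $|\C_K(P)|$ elements of $xK$. But each of the $|K|$ elements of $xK$ centralizes at least one Sylow $p$-subgroup. Hence it centralizes exactly one.

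Consequently, if $m\in M$ commutes with $y\in xM$, then $m$ normalizes the Sylow $p$-subgroup centralized by $y$. Since $M$ is a normal $p'$-subgroup, $m$ centralizes it.

\step{iv}{Every Sylow $p$-subgroup of $G$ normalizes each $S_i$.}
Let $P$ be centralized by $x$, and suppose that $\pi\in P$ moves $S_i$. The $\langle x\rangle$-orbit of $S_i$ has $p'$-length and $\pi$ commutes with $x$, so $\pi$ maps this orbit to a different one. A group with a fixed-point-free automorphism is solvable \cite{Ro}, so $x$ centralizes some $m\ne1$ in the product of the factors in this orbit. Then $m$ does not commute with $\pi$, contrary to (iii).

\step{v}{Final contradiction.}
By (i) and (iv), every Sylow $p$-subgroup acts nontrivially on $S=S_1$. Let $n$ be the length of the $\langle x\rangle$-orbit of $S$, and let $\alpha$ be the $p'$-automorphism of $S$ induced by $x^n$. Suppose that the $S$-class of $u\in S$ is $\alpha$-invariant. Then the $M$-class of $m=uu^x\cdots u^{x^{n-1}}$ is $x$-invariant, so $m$ commutes with an element of $xM$. By (iii), $u$ is fixed by an automorphism of $S$ of order $p$.

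Since $p\nmid|S|$, the group $S$ is of Lie type over a field of order $t^f$, where $t$ is prime and $p\mid f$, and its automorphisms of order $p$ are conjugate to field automorphisms. Let $p^b$ be the $p$-part of $f$, and let $\ell$ be a primitive prime divisor of $t^{p^b}-1$. The centralizer in $S$ of a field automorphism of order $p$ has order dividing a power of $t$ times a product of cyclotomic values $\Phi_e(t^{f/p})$. No such $e$ is a multiple of $p$, because $p\nmid|S|$. So this centralizer is an $\ell'$-group.

On the other hand, modulo inner automorphisms we have $\alpha=\delta\sigma$, with $\delta$ diagonal and $\sigma$ a standard graph-field automorphism of $p'$-order. The group $\C_S(\sigma)$ contains a subgroup of type $A_1$, ${}^2B_2$ or ${}^2G_2$ over the field of order $t^{p^b}$, and hence an element $u$ of order $\ell$. Diagonal automorphisms fix every semisimple class of $S$, so the class of $u$ is $\alpha$-invariant. This is a contradiction.
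\end{proof}

\section{Theorem A}

The proof reduces to a question on linear groups, which we answer in two propositions. The first deals with quasisimple groups.

\begin{proposition}\label{quasi}
Let $E$ be quasisimple, let $p$ be a prime divisor of the order of $S=E/\Z(E)$, and let $U$ be a faithful irreducible $\F_rE$-module, where $r\ne p$. Assume that, whenever $h\in E$ has good image in $S$ and fixes $u\in U^\#$, some Sylow $p$-subgroup of $E$ centralizes both $h$ and $u$.

Then $E\cong\SL_2(s)$ and $r\nmid|E|$, where either $s=5$ and $E$ acts Frobeniusly, or $p=3$ and $s\in\Sigma$. Moreover, some $E$-orbit on $U$ has size divisible by $p$.
\end{proposition}

\begin{proof}
The centre $Z=\Z(E)$ is cyclic and acts Frobeniusly. We say that an element of $S$ has a fixed vector if one of its preimages does; if it is also good, its class size is prime to $p$. We shall use the fact that neither $C_\ell\times C_\ell$ nor a Frobenius group can act Frobeniusly. More precisely, if the kernel of a Frobenius group is an $r'$-group and acts nontrivially, then the complement has a fixed vector.

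\step{i}{$S$ is not $\Alt(n)$ with $n=7$ or $n\ge9$.}
Let $n\ge9$. If $r=2$, a product of two disjoint $4$-cycles has a fixed vector. If $r$ is odd, a $7$-cycle has one, because the Frobenius subgroup $2^3{:}7$ of $\Alt(8)$ lifts to $E$. Both permutations are good and have class size divisible by $30$, so $p\ge7$.

If $n=9$, then $p=7$. Some nontrivial element of $\langle(123),(456)\rangle$ has a fixed vector. It is good, as $\Alt(9)$ has a character of degree $162$ and $3$-defect zero, and its class size is divisible by $7$. This is a contradiction.

If $n\ge10$, lift the group generated by $\lfloor n/5\rfloor$ disjoint $5$-cycles to $E$, and consider the kernel of one of its eigencharacters. We find a product of $j\ge\lfloor n/5\rfloor-1$ disjoint $5$-cycles with a fixed vector. Its class size is divisible by every prime between $7$ and $5j$. Hence $p>5j$, and so $p\le n-5j\le9$. This forces $p=7$, $j=1$ and $n\ge12$. But then the subgroup $11{:}5$ supplies an $11$-cycle or a product of two $5$-cycles with a fixed vector, and both have class size divisible by $7$.

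Let $n=7$. The subgroup $7{:}3$ lifts to $E$ \cite{Atlas}. If a $7$-cycle has a fixed vector, then $p=7\neq r$. So in any case a preimage $t$ of order $3$ of $(123)(456)$ has a fixed vector. The image of $t$ is good (use the character of degree $6$), and its centralizer is a Sylow $3$-subgroup. Thus $p=3$, $3\nmid|Z|$, and $\C_U(t)=\C_U(P)$, where $P=\langle a,b\rangle$ and $a,b$ lift $(123),(456)$. Also, $7$-cycles have no fixed vector, whence $\dim\C_U(t)=\frac13\dim U$. The same applies to both $ab$ and $ab^{-1}$, so
\[
U=\C_U(P)\oplus[U,a]\oplus[U,b],\qquad \dim[U,a]=\tfrac13\dim U.
\]
Any two conjugates of $a$ therefore have a common fixed vector. Two $3$-cycles generate $\Alt(5)$, so a $5$-cycle has a fixed vector. This is impossible, as $p=3$.

\step{ii}{$S$ is none of the ten sporadic groups listed in Section~2.}
Each row below gives two subgroups of $E$, with the orders of the centralizers in $S$ of the elements of the relevant prime orders \cite{Atlas}. Each subgroup contains a noncentral element of prime order with a fixed vector, and its image is good. The first subgroup restricts $p$ as shown, and the second excludes what is left.
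\[
\begin{array}{l|ll|l|ll}
S&\multicolumn{2}{c|}{\text{first subgroup}}&p&\multicolumn{2}{c}{\text{second subgroup}}\\ \hline
{\rm M}_{12}&11{:}5&11,\,10&5,\,11&3^2&54,\,36\\
{\rm M}_{22}&11{:}5&11,\,5&5,\,11&3^2&36\\
{\rm M}_{24}&23{:}11&23,\,11&11,\,23&3^2&1080,\,504\\
{\rm Co}_3&23{:}11&23,\,22&11,\,23&5^2&1500,\,300\\
{\rm Co}_1&23{:}11&23,\,66&11,\,23&5^2&3024000,\,36000,\,15000\\
{\rm B}&47{:}23&47,\,46&23,\,47&5^2&443520000,\,6000000\\
{\rm J}_2&5^2&300,\,50&5&3^2&1080,\,36\\
{\rm HS}&5^2&500,\,300,\,25&5&3^2&360\\
{\rm Ru}&5^2&1000,\,300&5&3^2&2160
\end{array}
\]
For ${\rm Suz}$, the subgroup $5^2$ (centralizer orders $1800$ and $300$) gives $p=5$, and a Sylow $5$-subgroup has a fixed vector. So there is an element $t$ of order $5$ with a fixed vector whose image has centralizer $C_5\times\Alt(6)$. As $\C_E(t)$ has noncyclic Sylow $3$-subgroups, it contains an element $y$ of order $3$ with a fixed vector in $\C_U(t)$. The image of $ty$ is good and has a centralizer of order $45$, a contradiction.

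\smallskip
Now $S$ is of Lie type or one of the other sporadic groups, and all its nontrivial elements are good. If $E$ acts Frobeniusly, then $E\cong\SL_2(5)$ by Zassenhaus' theorem, and we are done. So assume it does not.

If $u\neq0$ and $E_u\ne1$, then $E_u$ has $p'$-index and all its classes have $p'$-size. Hence $E_u$ contains a Sylow $p$-subgroup $P_u$ of $E$ as a central subgroup. In particular, the Sylow $p$-subgroups are abelian, they have fixed vectors, and distinct ones have no common fixed vector. The last assertion of the proposition follows from Theorem~\ref{casolo}.

\step{iii}{$p$ is odd.}
Suppose $p=2$. Let $P$ be a Sylow $2$-subgroup and $x\in P^\#$. All orbits of $\C_E(x)$ on $\C_U(x)$ have odd size. Since $r$ is odd, no element of $\C_E(x)$ inverts a nonzero vector of $\C_U(x)$, and so $P$ acts trivially on $\C_U(x)$. Thus $P$ acts Frobeniusly on $[U,P]$ and is cyclic, which is impossible.

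\step{iv}{Every involution of $E$ is central.}
Let $t$ be a noncentral involution, so that $\C_U(t)\ne0$, and set $K=\C_E(t)$. The kernel of $K$ on $\C_U(t)$ centralizes all Sylow $p$-subgroups of $K$. By Theorem~\ref{casolo}, the quotient by this kernel is a $p'$-group or is metacyclic. It follows that ${\bf O}^{p'}(K)$ has a normal $2$-complement, and so has odd order. Its image in $S$ is subnormal in $\C_S(tZ)$, hence lies in ${\bf O}_{2'}(\C_S(tZ))$.

The latter group is nilpotent. It is trivial in characteristic $2$ by the Borel--Tits theorem, it is trivial for sporadic groups by \cite[Table 5.3]{GLS}, and for odd characteristic see \cite[Theorem 4.2.2]{GLS}. So $K$ has a unique Sylow $p$-subgroup $P_t$, and
\[
\C_U(t)\le\C_U(P_t).
\]
Thus $t$ has no fixed vector in $[U,P_t]$, so $r$ is odd. Also $-1\notin E$, for otherwise $P_t=P_{-t}$ would centralize $\C_U(t)\oplus\C_U(-t)=U$. Hence all involutions are noncentral, and by the Brauer--Suzuki theorem each lies in a four-group $\{1,t_1,t_2,t_3\}$.

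If two of the groups $P_{t_i}$ were equal, all three would be, and they would centralize $U=\sum\C_U(t_i)$. So they are distinct, and we get
\[
U=\C_U(t_1)\oplus\C_U(t_2)\oplus\C_U(t_3),\qquad \C_U(t_i)=\C_U(P_{t_i}).
\]
Thus every involution $t$ has a fixed space of dimension $\frac13\dim U$, and acts as $-1$ on $[U,P_t]$. So $t\mapsto P_t$ is a bijection onto the set of Sylow $p$-subgroups. An element that normalizes $P_t$, or stabilizes $\C_U(t)$, commutes with $t$. In particular, distinct involutions $t,w$ commute if and only if $t$ acts as $-1$ on $\C_U(w)$.

Join two distinct involutions when they commute. Let $t\ne t'$ be involutions, and take $v\ne0$ in $[U,t]\cap[U,t']$. Then $tt'$ fixes $v$, so $P_v=P_w$ for some involution $w$. Both $t$ and $t'$ invert $v$, and so normalize $P_v$. Hence $w$ is a common neighbour of $t$ and $t'$.

If there were a second common neighbour, then $[U,t]=[U,t']$ by dimension. In that case $t'$ would commute with $w$ and $tw$, hence with $t$, and this gives $t'=-1$. So any two involutions have exactly one common neighbour. By the friendship theorem \cite{ERS}, some involution commutes with all the others. They generate $E$, so it is central, a contradiction.

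\step{v}{Conclusion.}
By (iv), $r$ is odd, $E$ has generalized quaternion Sylow $2$-subgroups, and $S$ has dihedral ones. By \cite{GW} and (i), $S\cong\PSL_2(s)$ with $s$ odd. Noncentral elements of odd order now have nilpotent centralizers in $E$.

Fix a Sylow $p$-subgroup $P$, and let $T$ be the odd part of $\C_E(P)$. An element of odd order with a fixed vector is conjugate into $T$. For $h\in T^\#$ we have $\C_U(h)\le\C_U(P)$, because $P$ is the only Sylow $p$-subgroup of $\C_E(h)$ when $h$ is noncentral. So $T$ acts Frobeniusly on $[U,P]$. It follows that $T$ is cyclic and that $r\nmid|E|$. A Sylow subgroup of $E$ for the defining characteristic is conjugate to $P$ or acts Frobeniusly, so it is cyclic too. Hence $s$ is prime and $E\cong\SL_2(s)$.

Let $\chi$ be the faithful complex irreducible character that corresponds to an absolutely irreducible constituent of $U$. Let $T_\pm$ be the odd parts of the cyclic subgroups of order $s\pm1$, and let $\rho$ denote a regular character. We read the following from the character table \cite[\S38]{Do}.

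If $\chi(1)$ is $s+1$ or $(s+1)/2$, then every element of odd order has eigenvalue $1$. This is impossible, since $T$ cannot contain elements of both orders $3$ and $s$. Hence $\chi(1)$ is $s-1$ or $(s-1)/2$. In these cases elements of order $s$ do not have eigenvalue $1$, the restriction $\chi|_{T_-}$ is a multiple of $\rho$, and
\[
\chi|_{T_+}=\begin{cases}c\rho-\theta-\bar\theta&\text{if }\chi(1)=s-1,\\ \rho-1&\text{if }\chi(1)=(s-1)/2.\end{cases}
\]
In the first line, $c=(s+1)/|T_+|\geq2$ and $\theta$ is a linear character, nontrivial if $c=2$. In the second, $s\equiv1\pmod4$.

So we may take $T=T_+$ or $T=T_-$, and $\chi|_T$ contains every nontrivial linear character of $T$. As $T$ acts Frobeniusly on $[U,P]$, this forces $|T|=p$.

If $T=T_+$, then $T_-=1$. So $p=3$ and $s\equiv1\pmod4$, which gives $s+1=6$ and $s=5$.

If $T=T_-$, then $s-1=2^ap$ and $T_+$ acts Frobeniusly. When $T_+=1$ we get $p=3$, $a=1$ and $s=7$. Otherwise $\chi|_{T_+}=\rho-1$, so $|T_+|=(s+1)/2$ is prime. This prime is not $3$, because $s\ne5$. Hence $3$ divides $s-1$, so $p=3$ and $s\in\Sigma$.
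\end{proof}

For a group $H$ acting on a module $U$, let $\W=\W(H,U)$ be the set of elements of $H$ that are vanishing in $H$ or fix no member of some $H$-orbit on $U$.

\begin{proposition}\label{linear}
Let $U$ be a faithful irreducible $\F_rH$-module, and suppose that $H$ has a central Sylow $q$-subgroup $Q\ne1$, with $q$ odd. Let $p\ne r$ be a prime, and let $M$ be minimal among the normal subgroups of $H$ that are not $p$-solvable. Assume that, whenever $h\in M\cap\W$ fixes $u\in U^\#$, some Sylow $p$-subgroup of $M$ centralizes both $h$ and $u$.

Then $M$ is a product of components of $H$. Each of these components $E$ is isomorphic to some $\SL_2(s)$, and the conclusions of Proposition~\ref{quasi} hold for every nontrivial irreducible $E$-submodule of $U$.
\end{proposition}

\begin{proof}
By minimality, $M$ is perfect and generated by $p$-elements; in particular it is a $q'$-group. The subgroup $Q$ acts Frobeniusly and generates a field $\F$ of endomorphisms of $U$. We have $|\F|\equiv1\pmod q$, so $|\F|\ge2q+1\ge7$ if $r$ is odd. We shall use the following consequence of Sylow's theorem:
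\begin{equation}\tag{$*$}
\begin{gathered}
\text{if a subgroup is centralized by some Sylow $p$-subgroup,}\\
\text{then it is centralized by every $p$-element that normalizes it.}
\end{gathered}
\end{equation}

In steps (i)--(iii) we prove that $M$ centralizes $\Fit(H)$. Suppose it does not, and let $Y\le\Fit(H)$ be minimal among the normal subgroups of $H$ not centralized by $M$. Then $Y$ is an $\ell$-group for a prime $\ell\ne r$.

\step{i}{$Y^\#\subseteq\W$.}
As $M$ is perfect, $Y=[Y,M]\le M$. Also $M$ centralizes $\Phi(Y)$, so $\Phi(Y)\le\Z(Y)$. The map $y\mapsto y^\ell$ (or $y\mapsto y^4$, if $\ell=2$) is then an $M$-equivariant homomorphism into $\Phi(Y)$, and so it is trivial on $[Y,M]=Y$. Applying Lemma~\ref{regular} to each irreducible $\F Y$-summand of $U$, we see that $Y$ has a regular orbit on $U$. Since $Y\trianglelefteq H$, the claim follows.

Let $U_0$ be an irreducible $\F M$-submodule of $U$, and use bars for images in $M/\C_M(U_0)$. Then $\overline Y=[\overline Y,\overline M]\ne1$, and:
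\begin{equation}\tag{$**$}
\text{if $b\in\overline Y{}^\#$ fixes $u\in U_0^\#$, then a Sylow $p$-subgroup of $\overline M$ centralizes $b$ and $u$.}
\end{equation}
As $\overline M$ is perfect, $\overline Y$ is neither cyclic nor $Q_8$, so it does not act Frobeniusly. Thus a Sylow $p$-subgroup has a fixed vector in $U_0$, and therefore $\ell\ne p$.

\step{ii}{Every abelian normal subgroup of $\overline M$ contained in $\overline Y$ is central.}
Let $B$ be a minimal counterexample. As in (i), $B=[B,\overline M]$ is elementary abelian, of rank $n\ge2$. Write $U_0=\bigoplus_{i\in\Omega}U_i$ as the sum of its homogeneous components for $B$. The kernels $B_i=\C_B(U_i)$ are hyperplanes with trivial intersection, so $n-1$ of them meet in a subgroup $\langle b\rangle$ of order $\ell$. Let $\Omega_b=\{i:b\in B_i\}$.

Choose vectors $u_i\in U_i^\#$ in a single $\overline M$-orbit, and let $z\in Q^\#$. The vectors $zu_i$ lie in a different orbit, since $M$ is a $q'$-group and $Q$ acts Frobeniusly. For disjoint nonempty $\Gamma_1,\Gamma_2\subseteq\Omega_b$, apply $(**)$ to $b$ and
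\[
\sum_{i\in\Gamma_1}u_i+\sum_{i\in\Gamma_2}zu_i.
\]
We find that some Sylow $p$-subgroup of $\C_{\overline M}(b)$ stabilizes $\Gamma_1$ and $\Gamma_2$. By Lemma~\ref{partition}, a Sylow $p$-subgroup $P$ of $\C_{\overline M}(b)$ fixes $\Omega_b$ pointwise, and $P$ is a Sylow subgroup of $\overline M$ by $(**)$.

Thus $P$ fixes $b$ and normalizes $n-1$ independent hyperplanes through $b$, so it is diagonalizable on $B$. Let $i\in\Omega_b$. By $(**)$ and $(*)$, $P$ centralizes each of its eigenvectors in $B_i$, and hence it centralizes $B_i$. But $\overline M$ acts on $B$ with determinant $1$, so $P$ centralizes $B$. Then so does $\overline M$, a contradiction.

\step{iii}{$M$ centralizes $\Fit(H)$.}
By (ii), $Z=\Z(\overline Y)$ is central in $\overline M$, so it is cyclic and acts Frobeniusly on $U_0$. Hence $\overline Y$ is extraspecial, or the central product of an extraspecial $2$-group with $C_4$. Let $L\le\overline Y$ have the largest possible order subject to $L\cap Z=1$. Then $L\ne1$ is elementary abelian, and $\C_{\overline Y}(L)$ is $L\times Z$ or $L\times Q_8$. Every $T\le L$ is of the form $\overline Y_u$ with $u\in U_0^\#$: apply Lemma~\ref{regular} to the action of $\C_{\overline Y}(T)/T$ on $\C_{U_0}(T)$, and note that stabilizers in $\overline Y$ are abelian.

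We claim that every $p$-element normalizing $L$ centralizes it. Otherwise, some $p$-element acts nontrivially on a subgroup $T\le L$ of order $\ell^d$, where $d$ is the order of $\ell$ modulo $p$. Write $T=\overline Y_u$ and take $b\in T^\#$. By $(**)$, some Sylow $p$-subgroup normalizes $T$ and fixes $b$. It acts trivially on $T/\langle b\rangle$, because $p\nmid|{\rm GL}_{d-1}(\ell)|$. So it centralizes $T$, contrary to $(*)$.

Now let $u\in\C_{U_0}(L)^\#$, so that $\overline Y_u=L$, and let $P$ be a Sylow $p$-subgroup of $\overline M$ fixing $u$. Then $P$ centralizes $L$, and also $\overline Y/\C_{\overline Y}(L)$, which is dual to $L$. As $P$ does not centralize $\overline Y$, it acts nontrivially on $\C_{\overline Y}(L)/L$. Therefore this group is $Q_8$ and $p=3$. In particular $q\ge5$ and $|\F|\ge11$.

Let $U_1$ be an irreducible $\F Q_8$-submodule of $\C_{U_0}(L)$; it has dimension $2$. For $u\in U_1^\#$, the group $P$ above stabilizes $U_1$, since $u$ generates $U_1$. It induces on the projective line of $U_1$ an element of order $3$ that fixes $\F u$ and normalizes the image of $Q_8$. The normalizer of this four-group in ${\rm PGL}_2(\F)$ embeds in $\Sym(4)$, so its elements of order $3$ fix at most $8$ points altogether. This contradicts $|\F|+1\ge12$.

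\step{iv}{$M$ normalizes every component of $H$.}
Suppose that $M$ permutes nontrivially an $H$-class $E_1,\dots,E_k$ of components. Then $X=E_1\cdots E_k$ is a proper subgroup of $M$. So $X$ is $p$-solvable, and $p$ is odd. By Lemma~\ref{partition}, there is a partition $\Gamma_0,\Gamma_1,\Gamma_2$ of $\{1,\dots,k\}$, with at most one empty part, such that no Sylow $p$-subgroup of $M$ stabilizes every part.

Over the algebraic closure of $\F_r$, take an irreducible $X$-constituent $U_1\otimes\dots\otimes U_k$ of $U$. Let $J$ be the set of those $i$ for which $E_i$ acts nontrivially on $U_i$. Let $m$ be an odd prime divisor of $|E_1/\Z(E_1)|$. Each $E_i$ has a noncentral element $e_i$ of order $m$, by It\^o's criterion for $m$-nilpotency. If $|\Gamma\cap J|\ne1$, we can choose the $e_i$ so that $\prod_{i\in\Gamma}e_i$ has a fixed vector in $\bigotimes_{i\in\Gamma}U_i$. This is clear if $m=r$. Otherwise each $e_i$ with $i\in J$ has a nontrivial eigenvalue, and after replacing the $e_i$ by suitable powers these eigenvalues have product $1$.

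Fix two distinct odd prime divisors $m\ge5$ and $m'$ of $|E_1/\Z(E_1)|$. We define $y\in X$ with a fixed vector by prescribing the orders of its coordinates in $X/\Z(X)$. After renumbering the parts, one of two cases occurs.
\begin{itemize}
\item Neither $\Gamma_1$ nor $\Gamma_2$ meets $J$ in exactly one point, and $\Gamma_1\neq\emptyset$. Use order $m$ on $\Gamma_1$ and order $m'$ on $\Gamma_2$.
\item $\Gamma_1\cap J=\{i\}$ and $\Gamma_2\cap J=\{j\}$. Use order $m$ on $\{i,j\}$, order $m'$ on $\Gamma_1\setminus\{i\}$, and order $2$ on $\Gamma_2\setminus\{j\}$.
\end{itemize}
All other coordinates are trivial. By Lemma~\ref{vanish}(b) we have $y\in\W$, so $y$ centralizes a Sylow $p$-subgroup of $M$. As $p$ is odd, this subgroup stabilizes every part in both cases, a contradiction.

\step{v}{Conclusion.}
By (iv) and Schreier's conjecture, $M$ induces inner automorphisms on every component. Together with (iii), this shows that $M\le{\bf F}^*(H)$. So the perfect group $M$ is a product of components, which are $H$-conjugate by minimality. If $E$ is one of them, then $p$ divides $|E/\Z(E)|$, and Sylow $p$-subgroups of $M$ meet $E$ in Sylow subgroups. By Lemma~\ref{vanish}(b), Proposition~\ref{quasi} applies to the group induced by $E$ on any nontrivial irreducible submodule. Finally $E\cong\SL_2(s)$, because $\SL_2(s)$ has trivial Schur multiplier for primes $s\ge5$.
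\end{proof}

We can now prove the main theorem. Its first step follows the reduction used in \cite{BBCP}.

\begin{proof}[Proof of Theorem A]
Let $R$ be the solvable radical of $G$. Since $p$ divides $|G/R|$, Theorem~\ref{bbcp}(b) shows that $q$ does not; in particular $q$ is odd. Let $N\le R$ be any normal subgroup of $G$ that is maximal subject to $q\in\V(G/N)$. The group $G/N$ satisfies our hypotheses. In steps (i)--(iii) we study this quotient, and so we assume $N=1$ there. Let $Q$ be a Sylow $q$-subgroup.

\step{i}{$G=A\rtimes H$, where $A$ is a faithful irreducible $\F_rH$-module, $r\ne q$, and $1\neq Q\le\Z(H)$.}
By Theorem~\ref{bbcp}(a), every minimal normal subgroup is abelian, so the quotient by it has a central Sylow $q$-subgroup. As $q\in\V(G)$, there is only one minimal normal subgroup, say $A$. Let $A$ be an $r$-group.

Suppose $r=q$. Then $Q\trianglelefteq G$ has a complement $K\ne1$, and $K$ is not normal. So $[Q,K]=A\le\Z(Q)$, and $Q=A\times\C_Q(K)$. The uniqueness of $A$ gives $Q=A=\C_G(A)$. Thus every element outside $A$ has class size divisible by $q$, whence $p\notin\Vv(G/A)$. This contradicts Theorem~\ref{known}(a).

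So $r\ne q$. Now $QA$ is normal and $Q$ is not, whence $\C_A(Q)=1$. Thus $H=\N_G(Q)$ is a complement to $A$, and the claim follows.

\step{ii}{Set $U=\Irr(A)$ and $\W=\W(H,U)$. Then $r\ne p$, and whenever $h\in\W$ fixes $u\in U^\#$, some Sylow $p$-subgroup of $H$ centralizes $h$ and $u$.}
Let $h\in\W$ and $a\in A\setminus[A,h]$. Then $ah$ is vanishing in $G$, by Lemma~\ref{vanish}(a). It is not $A$-conjugate into $H=\C_G(Q)$, so $q$ divides its class size. Hence $ah$ centralizes a Sylow $p$-subgroup of $G$.

If $r=p$, Theorem~\ref{known}(b) allows us to take for $h$ a $p$-element, so that such an $a$ exists. But then $h$ centralizes $A$, which is absurd. So $r\ne p$, and every Sylow $p$-subgroup of $G$ is $A$-conjugate into $H$. Consequently, if $A\ne[A,h]$, then $\C_H(h)$ has $p'$-index in $H$ and all its orbits on $A/[A,h]$ have $p'$-size. Since $\C_U(h)=\Irr(A/[A,h])$, the claim follows from Lemma~\ref{dual}.

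\step{iii}{$H$ has a normal subgroup $E\cong\SL_2(s)$ with $H/E$ solvable. Moreover, $r\nmid|E|$; either $s=5$, or $p=3$ and $s\in\Sigma$; and some $a\in A$ has class size divisible by $pq$.}
By (ii), Proposition~\ref{linear} applies and provides a component $E\cong\SL_2(s)$, with $r$, $p$ and $s$ as claimed. Every nontrivial irreducible $E$-submodule of $U$ contains an $E$-orbit of size divisible by $p$. This has two consequences. First, by Lemma~\ref{dual} some $a\in A$ has class size divisible by $p$, and then also by $q$. Second, by (ii), no element of $\W\cap\C_H(E)$ has a fixed vector in $[U,E]$.

Suppose that $E'\ne E$ is a component of $H$ isomorphic to $\SL_2(s')$ for a prime $s'$. Let $e\in E$ and $e'\in E'$ have order $3$. Then $e'\in\W$ has no fixed vector in $[U,E]$. So, after inverting $e'$ if necessary, $ee'$ fixes some $u\in[U,E]^\#$. As $ee'\in\W$, some Sylow $p$-subgroup $P$ of $H$ centralizes $ee'$ and $u$. Then $P\cap E$ centralizes $e$, which forces $p=3$. But now an element of order $3$ in $P\cap E'$ fixes $u$, a contradiction.

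So there is no such $E'$. In particular $E\trianglelefteq H$ and $[U,E]=U$. If $\C_H(E)$ is nonsolvable, let $M\le\C_H(E)$ be minimal among the nonsolvable normal subgroups of $H$. No element of $M\cap\W$ has a fixed vector, and $r$ is odd. So Proposition~\ref{linear} applies to $M$ with the prime $2$ in place of $p$, and it produces a component $E'$ as above. Therefore $\C_H(E)$ is solvable, and so is $H/E$.

\smallskip
We now return to the original group $G$, so that $G/N=A\rtimes H$. Let $C$ be the preimage of $A$ in $G$. It is a solvable normal subgroup containing $\Fit(G)$.

\step{iv}{$C=\Fit(G)$, and so $G/\Fit(G)\cong H$.}
An element of $C$ that maps to the element $a$ of (iii) has class size divisible by $pq$, and is therefore nonvanishing. We can choose it to be an $r$-element. As $r\ge5$, Theorem~\ref{known}(c) gives $\Fit(G)\not\le N$, and hence $C=N\Fit(G)$. Thus every coset of $\Fit(G)$ in $C$ contains a nonvanishing element.

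Suppose that $C$ does not centralize some chief factor $B$ of $G$. Then $B$ is abelian. Take a chief factor $X/\C_C(B)$ of $G$ with $X\le C$. By Lemma~\ref{vanish}(a), the set $X\setminus\C_C(B)$ consists of vanishing elements. But it is a union of cosets of $\Fit(G)$, a contradiction. So $C$ centralizes every chief factor, and $C=\Fit(G)$.

\step{v}{$G$ is $q$-nilpotent and $Q$ is abelian.}
Let $O={\bf O}_{q'}(\Fit(G))$. By (iv), $QO\trianglelefteq G$. If $q\in\V(G/O)$, we could choose $N$ to contain $O$; then $G/N$ would have a normal Sylow $q$-subgroup, against (i). So $QO/O$ is central in $G/O$, and the claim follows. Note that $G=OD$, where $D=\N_G(Q)=\C_G(Q)$.

\step{vi}{If $p\ne3$, then $q\notin\Vv(G)$.}
Here $s=5$ and $p\in\{2,5\}$. Let $\mathcal X$ be the set of elements of $D$ whose image in $G/\Fit(G)$ is a noncentral element of $E$. Fix a chief series of $G$ through $O$. Its factors below $O$ are $H$-modules. Call such a factor $B$ \emph{active} if $Q$ does not centralize it, in which case $\C_B(Q)=1$.

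Let $O_1\le O$ be a term of the series, and suppose that $x\in\mathcal X$ has no fixed vector in any active factor above $O_1$. By coprime action, $Q$ centralizes $\C_{O/O_1}(x)$. Hence $QO_1/O_1$ is the only Sylow $q$-subgroup of $\C_{G/O_1}(x)$.

We show by descending induction that $E$ acts Frobeniusly on each active factor $B$. Passing to a quotient, assume that $B$ is minimal normal. Suppose that $x\in\mathcal X$ has a fixed vector in $B$, and take $b\in B\setminus[B,x]$. By induction and the previous paragraph, any Sylow $q$-subgroup centralized by $bx$ is $B$-conjugate to $Q$. As $\C_B(Q)=1$, this would give $b\in[B,x]$. So $q$ divides the class size of $bx$. But $bx$ is vanishing by Lemma~\ref{vanish}(b), so it centralizes a Sylow $p$-subgroup. In particular, the image of $x$ in $E/\Z(E)\cong\Alt(5)$ is a $p$-element.

Thus the elements of order $3$ in $E$ have no fixed vector in $B$. Suppose that the characteristic of $B$ divides $|E|$. Taking for $x$ an element of order a power of that prime, we find that the prime is $p$. Then $x$ centralizes $B$, and so $E$ does, which is impossible. Hence the action is coprime. The only irreducible characters of $\SL_2(5)$ for which elements of order $3$ do not have eigenvalue $1$ are those of degree $2$, and these afford Frobenius actions. This completes the induction.

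Taking $O_1=1$, we get $\C_G(x)\le D$ for all $x\in\mathcal X$. Now $\mathcal X$ contains a $p$-element $x$. Every element of $G$ with class size prime to $p$ has a conjugate that commutes with $x$, and so its class size is prime to $q$. In other words, every class size divisible by $q$ is divisible by $pq$, and cannot belong to a vanishing class.

\step{vii}{The converse.}
Let $E=\SL_2(s)$, let $q\nmid|E|$, and take a prime $r\equiv1\pmod{q|E|}$. Let $A$ be the $\F_rE$-module corresponding to a faithful $\chi\in\Irr(E)$, let $Q=C_q$ act on $A$ by scalars, and set $G=A\rtimes(E\times Q)$. Then $q\in\V(G)$. The elements of $A$ are nonvanishing, because irreducible characters of $G$ have $r'$-degree, and their values on $A$ are congruent to their degrees modulo a prime over $r$. If $h\in E\times Q$ has no fixed vector, then the elements of $Ah$ are conjugate to $h$, and so have class size prime to $q$.

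For (a), take $s=5$ and $\chi(1)=2$. Then $E\times Q$ acts Frobeniusly, so $q\notin\Vv(G)$.

For (b), take $\chi(1)=s-1$ if $s\in\{5,7\}$, and $\chi(1)=(s-1)/2$ otherwise. By the restrictions listed in step (v) of Proposition~\ref{quasi}, the nontrivial elements of $E\times Q$ with a fixed vector are exactly those of order $3$. Such an element $h$ generates a Sylow $3$-subgroup of $G$, and each element of $Ah$ is conjugate to $ah$ for some $a\in\C_A(h)$. So these elements have class size prime to $3$, and $3q$ divides no vanishing class size.

Finally, $ah$ is vanishing by Lemma~\ref{vanish}(b), and its class size is divisible by $q$ when $a\ne1$. An element of order $s$ in $E$ is also vanishing, with class size divisible by $3$. Hence $3$ and $q$ both lie in $\Vv(G)$.
\end{proof}

It remains to deduce the Corollary. If $p\notin\Vv(G)$, then $G$ is $p$-nilpotent by Theorem~\ref{known}(a). Otherwise $p$ is nonadjacent to some $q\in\Vv(G)$, and case (a) of Theorem A cannot occur.

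\end{document}
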